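\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\mathR}{\mathbb{R}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{The Space of Constraint Orbits of a Parametrized\\
Self-Interacting Scalar Field on a Curved Background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a parametrized real scalar field with an arbitrary smooth
potential on a four-dimensional, globally hyperbolic space-time with
compact Cauchy hypersurfaces. Solutions may blow up, so that no embedding
need be common to all constraint orbits. The results of
H\'aj\'{\i}\v{c}ek and Isham for the Klein-Gordon field are extended to
this system, and the set of orbits is made into a weak-symplectic
Fr\'echet manifold. We then determine when this manifold is Hausdorff.
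For a broad class of energy-subcritical potentials, on every background,
it is metrizable, the constraint manifold has a global transversal
surface, and smooth perennials separate the orbits. For every polynomial
potential of degree at least six that is unbounded below, all three
statements are false as soon as the background is spherically symmetric
around one point. Thus, on such a background, a polynomial theory with
potential unbounded below admits a global gauge fixing, or a complete
system of perennials, if and only if its degree is at most five.
\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:intro}
Parametrized field theory has served as a model for canonical gravity
since Dirac \cite{Dirac51} and Kucha\v{r} \cite{Kuchar,I+K} promoted the
embedding of a Cauchy hypersurface to a canonical variable.
H\'aj\'{\i}\v{c}ek and Isham \cite{H+I} established the geometry of this
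model for the Klein-Gordon field: the extended phase space is
weak-symplectic, the constraints define a submanifold, and this is foliated
by orbits whose tangent spaces form the kernel of the presymplectic form.
Their aim was to apply the perennial formalism \cite{timelevels,H+I2}. This
requires a sufficient supply of `perennials', or Dirac observables, {\em
i.e.}, of functions that are constant on the orbits.

For a linear field the supply is never in doubt. Every solution reaches
every Cauchy hypersurface, and so the data on one fixed hypersurface label
the orbits. Later work has related the model to the covariant phase space
\cite{TorreCov} and has admitted spatial boundaries \cite{BMV}. For general
covariant systems, H\'aj\'{\i}\v{c}ek and Kijowski \cite{H+K} obtained a
local splitting into embeddings and perennials, on the assumption that the
orbits form a quotient manifold. Obstructions to a global splitting are
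known in general relativity \cite{TorreGR} and in non-integrable
finite-dimensional models \cite{DHKN}. In that discussion, parametrized
systems are the standard example for which the difficulty is absent.

The purpose of the present paper is to settle the global question for a
parametrized field that interacts with itself. If the potential $V$ is
unbounded below, solutions can blow up, and each then has its own domain of
existence. We show that the conclusions of \cite{H+I} hold for every smooth
$V$, and that the orbits always form a symplectic manifold $\cR$, which
however need not be Hausdorff. Our main result is a sharp dichotomy. If $V$
is energy-subcritical, then $\cR$ is metrizable, a global gauge fixing
exists, and perennials separate the orbits; this holds on every background.
If $V$ is a polynomial of degree six or more that is unbounded below, and
the background has a local centre of symmetry, then there are two distinct
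orbits on which {\em all\/} continuous perennials agree. This happens
already for $V=-\phi^6$ on a flat torus.

The dichotomy rests on two results about the field equation. The first is
an interior bound for solutions that are controlled at both ends of a slab.
Its proof starts with a virial identity of the kind used by Levine
\cite{Levine} and by Cazenave \cite{Cazenave}, whose energy bounds for
global solutions in flat space reach the cubic nonlinearity. To get to the
critical power we use the fact, familiar from Dirac's front form of dynamics
\cite{Dirac49}, that the potential does not contribute to the null-null
component of the stress tensor. The related question of whether the blow-up
time depends continuously on the data has been answered near solutions with
blow-up of ordinary-differential-equation type by Merle and Zaag \cite{M+Z}
and by Kadar and Li \cite{K+L}.

The second result is the construction of smooth solutions that concentrate
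arbitrarily strongly at one point and then expand again, while all their
derivatives stay bounded everywhere else. Blow-up by concentration of a
static solution was constructed by Krieger, Schlag and Tataru \cite{KST},
by Collot \cite{Collot} in high supercritical dimensions, and with smooth
data in three dimensions by Kadar \cite{Kadar}. Explicit solutions with one
singular point are known in higher dimensions \cite{G+S}. What we need in
addition is that the singular solution be a limit of {\em regular\/} ones,
in the $C^\infty$ topology, both before and after the singularity. We
achieve this by using the radius as the evolution parameter, a device that
is standard in one-dimensional control theory \cite{Zuazua}.

The paper is arranged as follows. In section \ref{Sec:dynamics}, we define
maximal solutions and state the two analytic theorems, whose proofs occupy
the appendices. The extended phase space is described in section
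\ref{Sec:extended}. In section \ref{Sec:constraint}, we find the structure
of the constraint manifold for an arbitrary potential. The dichotomy is
proved in section \ref{Sec:orbits}.

\section{Field dynamics}
\label{Sec:dynamics}
We make the following assumptions:
\begin{enumerate}
\item $(\cM,g)$ is a connected, four-dimensional, globally hyperbolic
$C^\infty$ space-time of signature $(-,+,+,+)$.
\item Its Cauchy hypersurfaces are diffeomorphic to a compact manifold
$\Sigma$.
\item The potential $V:\mathR\to\mathR$ is $C^\infty$.
\end{enumerate}
The field equation and the conserved stress tensor are
\begin{equation}
 \Box\phi=V'(\phi),\qquad
 T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+g_{\mu\nu}{\cal L},\qquad
 {\cal L}:=-\tfrac12\nabla^\mu\phi\nabla_\mu\phi-V(\phi).  \label{field}
\end{equation}
All solutions are $C^\infty$, and a `Cauchy surface' is a smooth, spacelike
Cauchy hypersurface. We write $\cE$ for the Fr\'echet manifold of smooth
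embeddings $X:\Sigma\to\cM$ onto Cauchy surfaces. If $\gamma$ is the induced
metric and $n$ the future unit normal, the datum of $\phi$ on $X$ is
\begin{equation}
 \varphi:=\phi\circ X,\qquad
 \pi:=(\det\gamma)^{1/2}\,n^\mu(\partial_\mu\phi)\circ X .
\end{equation}
The Fr\'echet space of all smooth pairs $(\varphi,\pi)$ is denoted by
$\Gamma_\phi$.

By a `time function' we mean a smooth function $\tau$ with past-directed
timelike gradient that runs from $-\infty$ to $+\infty$ along every
inextendible causal curve. Its level sets are Cauchy surfaces, and convex
combinations of time functions are time functions. Bernal and S\'anchez
\cite{B+S} proved that every Cauchy surface of a globally hyperbolic
space-time is the zero set of a time function.

If $S_0$ and $S_1\subset I^+(S_0)$ are Cauchy surfaces, we call
$K=J^+(S_0)\cap J^-(S_1)$ a `slab'. Let $\tau_0$ and $\tau_1$ be time
functions that vanish on $S_0$ and $S_1$, and put
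$t:=\tau_0/(\tau_0-\tau_1)$. On $K$, the form $dt$ is a non-zero combination
of $d\tau_0$ and $d\tau_1$ with non-negative coefficients. Hence
\begin{equation}
 K\simeq[0,1]\times\Sigma,\qquad g=-\beta^2dt^2+h_t .  \label{slab}
\end{equation}

We shall use four standard properties of semilinear wave equations (see
\cite{Hormander,Ringstrom,Taylor}).
\begin{description}
\item[P1] If $S$ is a Cauchy surface and $z\in J^+(S)$, a solution on
$J^-(z)\cap J^+(S)$ is determined by its data on $J^-(z)\cap S$. The same
holds with future and past exchanged.
\item[P2] Given $S$ and $A>0$, there is a slab, with $S$ in its interior, on
which every smooth datum of $H^4\times H^3$ norm at most $A$ has a solution.
The $C^2$ norm of this solution is bounded in terms of $A$.
\item[P3] A solution can be continued through a slab as long as it stays
bounded. A uniformly bounded family of solutions on a slab is bounded in
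$C^\infty$ if its data on one level set of $t$ are bounded in $C^\infty$.
\item[P4] Suppose the metric, and the datum on one level set of $t$, depend
smoothly on a parameter $s$. If the solution exists on the whole slab for
$s=0$, then it does so for small $|s|$, and it is jointly smooth in $s$ and
the space-time point.
\end{description}

A `development' of a datum on $S$ is a solution with this datum on an open,
causally convex set $D\supset S$. Causal convexity of $D$ is equivalent to
the condition that $D$ contain $J^\mp(z)\cap J^\pm(S)$ for each $z\in D$.
This condition is preserved by unions, and by P1 any two developments agree
where both are defined. Thus each datum has a unique maximal development
$\phi$, with domain $D(\phi)$ (compare \cite{ERS}). It is also the maximal
development of its own datum on any other Cauchy surface in $D(\phi)$. We
call it a `maximal solution', and write $\cR$ for the set of all such.

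If the maximal solution with datum $(\varphi,\pi)$ on $X$ satisfies
$X'(\Sigma)\subset D(\phi)$, its datum on $X'$ is denoted by
$\rho_{XX'}(\varphi,\pi)$.

\begin{thm}\label{thm:rho}
The set of all $(X,X',\varphi,\pi)$ for which $\rho_{XX'}(\varphi,\pi)$ is
defined is open in $\cE\times\cE\times\Gamma_\phi$, and $\rho$ is smooth on
it.
\end{thm}
{\bf Proof} On Fr\'echet manifolds, both openness and smoothness can be
tested along smooth curves \cite{K+M}. Let $(X_s,X'_s,\varphi_s,\pi_s)$ be
such a curve, lying in the set for $s=0$, and let $\phi_0$ be the
corresponding maximal solution. The region $D(\phi_0)$ is globally
hyperbolic, and its Cauchy surfaces are Cauchy surfaces of $\cM$. Applying
\cite{B+S} to it, we find a slab $K\subset D(\phi_0)$ that contains
$X_0(\Sigma)$ and $X'_0(\Sigma)$ in its interior, the former as a level set
of $t$. For small $|s|$, choose a smooth family of diffeomorphisms $F_s$,
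supported in the interior of $K$, with $F_0={\rm id}$ and
$F_s\circ X_0=X_s$. Apply P4 to the metric $F_s^*g$ and the datum
$(\varphi_s,\pi_s)$ on $X_0$, and push the solution forward by $F_s$. The
result is a smooth family of solutions on $K$ with the given data on $X_s$.
Since $X'_s(\Sigma)$ lies in the interior of $K$ for small $|s|$, the claims
follow. \hfill{\bf QED}

We say that $V$ is {\em subcritical\/} if two conditions hold:
\begin{enumerate}
\item $|V''(u)|\leq C(1+|u|)^{p-1}$ for some $p<5$;
\item on each of the half-lines $u>0$ and $u<0$, either $V$ is bounded
below, or there is a $\delta>0$ such that
\begin{equation}
 uV'(u)\leq(2+\delta)V(u)<0\quad\mbox{for large }|u|.  \label{AR}
\end{equation}
\end{enumerate}
Examples are the Klein-Gordon potential, every polynomial of degree three,
four or five, and $-(1+u^2)^{(p+1)/2}$ for every real $p$ with $1<p<5$. The
following bound is proved in Appendix \ref{App:bound}.

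\begin{thm}\label{thm:bound}
Let $V$ be subcritical, let $K$ be a slab, and let $U$ be a neighbourhood of
$\partial K$ in $K$. For each $A$ there is a $C$ such that every solution
on $K$ with $\|\phi\|_{C^2(U)}\leq A$ satisfies $\sup_K|\phi|\leq C$.
\end{thm}

A point $o\in\cM$ will be called a {\em centre of symmetry\/} if it is the
origin of local coordinates $(t,x)\in\mathR\times\mathR^3$ in which
\begin{equation}
 g=a^2(-dt^2+dr^2)+r^2b^2\,ds_2^2,\qquad r:=|x|.  \label{centre}
\end{equation}
Here $ds_2^2$ is the metric of the unit sphere, and $a$, $b$ are smooth
positive functions of $(t,r^2)$ that equal $1$ at $r=0$. Every point of a
flat open set has this property. So does every point of a Robertson-Walker
space-time, including the Einstein and de Sitter universes: if $\eta$ and
$\chi$ are conformal time and radius, and $T(\eta)$ is proper time, take
$t\pm r=T(\eta\pm\chi)$. The next theorem is proved in Appendix
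\ref{App:bounce}.

\begin{thm}\label{thm:bounce}
Let $V$ be a polynomial of degree at least six that is unbounded below, and
let $o$ be a centre of symmetry. Then there are a slab $K$, with $o$ in its
interior, and solutions $\phi_\epsilon$ on $K$, $0<\epsilon\leq1/3$, such
that
\begin{enumerate}
\item the family $\phi_\epsilon$ is bounded in $C^\infty$ on each compact
subset of $K\setminus\{o\}$;
\item $|\phi_\epsilon(o)|\to\infty$ as $\epsilon\to0$.
\end{enumerate}
\end{thm}

\section{The extended phase space}
\label{Sec:extended}
We use the phase space of \cite{H+I} in its $C^\infty$ version. A point of
$T^*\cE$ is a pair $(X,P)$, where $P$ is a smooth space-time covector along
$X$ and a density on $\Sigma$. The extended phase space
$\Gamma:=\Gamma_\phi\times T^*\cE$ carries the weak symplectic form
$\Omega=d\Theta$, where
\begin{equation}
 \Theta:=\int_\Sigma d^3x\,(\pi\,\delta\varphi+P_\mu\,\delta X^\mu).
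\end{equation}
The constraints are \cite{I+K}
\begin{equation}
 \cH_\mu:=P_\mu+\cH^\phi_\mu=0,\qquad
 \cH^\phi_\mu:=(\det\gamma)^{1/2}\,T_{\mu\nu}n^\nu .  \label{constr}
\end{equation}
The first derivatives of $\phi$ along $X(\Sigma)$ are fixed by the datum, so
$\cH^\phi$ is a nonlinear differential operator acting on
$(\varphi,\pi,X)$. In particular it is smooth. Therefore
$(\varphi,\pi,X,P)\mapsto(\varphi,\pi,X,\cH)$ is a diffeomorphism of
$\Gamma$, and the constraint set $\tilde\Gamma$ is a closed submanifold that
can be identified with $\Gamma_\phi\times\cE$. The pull-backs of $\Theta$
and $\Omega$ to $\tilde\Gamma$ are denoted by $\tilde\Theta$ and
$\tilde\Omega$. In the new coordinates,
\begin{equation}
 \Theta=\tilde\Theta+\int_\Sigma d^3x\,\cH_\mu\,\delta X^\mu,\qquad
 \tilde\Theta=\int_\Sigma d^3x\,
 (\pi\,\delta\varphi-\cH^\phi_\mu\,\delta X^\mu).  \label{Theta}
\end{equation}

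\section{The constraint manifold}
\label{Sec:constraint}
Let $q:\tilde\Gamma\to\cR$ send $(\varphi,\pi,X)$ to the maximal solution
with this datum on $X$. The fibres of $q$ are the `$c$-orbits' of
\cite{H+I}. For $X\in\cE$ we put
\begin{equation}
 \cR_X:=\{\phi\in\cR\mid X(\Sigma)\subset D(\phi)\}.
\end{equation}
Taking the datum on $X$ is a bijection of $\cR_X$ onto $\Gamma_\phi$. For the
Klein-Gordon field $\cR_X=\cR$, and the next theorem then reduces to the
results of \cite{H+I} together with Kucha\v{r}'s transformation to the
Heisenberg picture (see \cite{H+K}).

\begin{thm}\label{thm:structure}
Let $V$ be any smooth potential.
\begin{enumerate}
\item The charts $\cR_X\simeq\Gamma_\phi$ make $\cR$ into a
second-countable Fr\'echet manifold, not necessarily Hausdorff. It has a
weak symplectic form $\omega$ that is the canonical one in every chart.
\item The map $\kappa(\varphi,\pi,X,P):=(q(\varphi,\pi,X),X,\cH)$ is a
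symplectic diffeomorphism of $\Gamma$ onto the open subset of
$\cR\times T^*\cE$ on which $X(\Sigma)\subset D(\phi)$.
\item The map $q$ is a submersion, $\cR$ has the quotient topology, and
$\tilde\Omega=q^*\omega$. The $c$-orbits are closed submanifolds. Their
tangent spaces form the kernel of $\tilde\Omega$, and consist of the values
of the Hamiltonian vector fields of the smeared constraints.
\end{enumerate}
\end{thm}
{\bf Proof} The transition maps are the $\rho_{XX'}$, which are
diffeomorphisms between open sets by theorem \ref{thm:rho}. Since each
$D(\phi)$ is open, the charts that belong to a countable dense subset of
$\cE$ cover $\cR$. This gives second countability. In the chart $\cR_{X_0}$,
the map $(\varphi,\pi,X)\mapsto(q(\varphi,\pi,X),X)$ and its inverse are
given by $\rho_{XX_0}$ and $\rho_{X_0X}$. By theorem \ref{thm:rho} again, it
is a diffeomorphism of $\tilde\Gamma$ onto an open subset of
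$\cR\times\cE$. It turns $q$ into the first projection, which is an open map
and a submersion. Points of $\cR$ are closed, because they are closed in
every chart; hence so are the orbits.

We now compute $\tilde\Theta$ in the variables $(\phi,X)$, with
$\phi\in\cR_{X_0}$. We have
$\delta\varphi=(\delta\phi+\delta X^\mu\partial_\mu\phi)\circ X$, and so
Eqs.\ (\ref{field}), (\ref{constr}) and (\ref{Theta}) give
\begin{equation}
 \tilde\Theta=\int_\Sigma d^3x\,\left[\pi\,(\delta\phi\circ X)
 -(\det\gamma)^{1/2}\,n_\mu\delta X^\mu\,{\cal L}\right].
\end{equation}
Let $I(\phi,X)$ be the integral of $\cal L$ over the region between
$X_0(\Sigma)$ and $X(\Sigma)$, counted negatively where $X(\Sigma)$ is the
earlier surface. This region lies in $D(\phi)$ by causal convexity. On
solutions, $\delta{\cal L}=-\nabla_\mu(\delta\phi\,\nabla^\mu\phi)$. The
divergence theorem therefore yields
\begin{equation}
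 dI=\tilde\Theta-\int_\Sigma d^3x\,\pi_0\,\delta\varphi_0,
\end{equation}
where $(\varphi_0,\pi_0)$ is the datum on $X_0$. Thus $\tilde\Omega$ is the
pull-back by $q$ of the canonical form of the chart $\cR_{X_0}$. Since $q$
is a surjective submersion, the canonical forms of different charts agree on
overlaps. They define $\omega$, and $\tilde\Omega=q^*\omega$. As $\omega$ is
weakly non-degenerate, the kernel of $\tilde\Omega$ is that of $dq$.

Statement 2 now follows from Eq.\ (\ref{Theta}). Finally, let $N$ be a
vector field on $\cM$. In the variables $(\phi,X,\cH)$, the Hamiltonian
vector field of $\int_\Sigma d^3x\,N^\mu(X)\cH_\mu$ at $\cH=0$ has the single
component $\dot X=N\circ X$. Every tangent vector to $\cE$ is of this form.
\hfill{\bf QED}

\section{The space of orbits}
\label{Sec:orbits}
A {\em perennial\/} is a function on $\tilde\Gamma$ of the form $F\circ q$.
By theorem \ref{thm:structure}, it is continuous, or smooth, exactly when
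$F$ is. We call it {\em regular\/} if $F$ is smooth and has a smooth
Hamiltonian vector field on $\cR$. A regular perennial extends through
$\kappa$ to a function on $\Gamma$ that has a Hamiltonian vector field and
commutes with all the constraints.

A {\em global gauge fixing\/} is a smooth map $\sigma:\cR\to\tilde\Gamma$
with $q\circ\sigma={\rm id}$. Its image is a transversal surface that meets
each orbit exactly once, and $\sigma^*\tilde\Omega=\omega$.

\begin{thm}\label{thm:sub}
Let $V$ be subcritical. Then, on every background, $\cR$ is metrizable, the
regular perennials separate the $c$-orbits, and a global gauge fixing
exists.
\end{thm}
{\bf Proof} The main step is the following claim: {\em if
$B\subset\cR_X\simeq\Gamma_\phi$ is closed in $\Gamma_\phi$ and bounded in
$H^4\times H^3$, then $B$ is closed in $\cR$.}

Let $\phi_j\in B$ converge to $\phi$ in $\cR$. Put $S:=X(\Sigma)$, and choose
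a Cauchy surface $S'\subset D(\phi)$. After discarding finitely many $j$, the
data of $\phi_j$ on $S'$ exist and converge in $C^\infty$ to those of $\phi$.
By P2, there is an open set $U\supset S\cup S'$, contained in every
$D(\phi_j)$, on which the $\phi_j$ are bounded in $C^2$.

The surfaces $S$ and $S'$ may cross. Let $\tau$ and $\tau'$ be time functions
that vanish on them, and define
\begin{equation}
 \tau_\pm:=\mp\Lambda^{-1}\log\left(e^{\mp\Lambda\tau}
 +e^{\mp\Lambda\tau'}\right),\qquad\Lambda>0 .
\end{equation}
At each point, $d\tau_\pm$ is a convex combination of $d\tau$ and $d\tau'$,
and it follows that $\tau_\pm$ are time functions. On their zero sets $S_\pm$
we have
\begin{equation}
 0<\min(\pm\tau,\pm\tau')\leq\Lambda^{-1}\log2 .
\end{equation}
Hence $S_+$ lies strictly to the future, and $S_-$ strictly to the past, of
both $S$ and $S'$. For large $\Lambda$, both $S_+$ and $S_-$ lie in $U$.

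By causal convexity, every $D(\phi_j)$ contains the slab between $S_-$ and
$S'$ and the slab between $S'$ and $S_+$. By theorem \ref{thm:bound}, the
$\phi_j$ are uniformly bounded on these slabs. By P3, applied from $S'$, they
are bounded there in $C^\infty$. A subsequence therefore converges to a
solution between $S_-$ and $S_+$ that has the same datum as $\phi$ on $S'$.
Consequently $S\subset D(\phi)$, {\em i.e.}, $\phi\in\cR_X$. The convergence
$\phi_j\to\phi$ thus takes place in this chart, and $\phi\in B$. This proves
the claim.

In a chart, the closed balls of the $H^k\times H^{k-1}$ norms, $k\geq4$,
centred at a given point form a base of neighbourhoods of that point. By the
claim, they are closed in $\cR$. Thus $\cR$ is regular and has closed points;
being second countable, it is metrizable.

Moreover, a smooth cut-off function of the squared norm extends by zero to a
smooth function on $\cR$. The derivative of a squared Sobolev norm at a
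smooth datum is given by integration against smooth fields, so this function
has a smooth Hamiltonian vector field. Such functions can be chosen to equal
$1$ near a given point and to be supported in a given neighbourhood of it.
They give regular perennials that separate the orbits.

By second countability, there is a sequence $e_i:\cR\to[0,1]$ of these
functions, with $e_i$ supported in a chart $\cR_{X_i}$, such that the
interiors of the sets $\{e_i=1\}$ cover $\cR$. Then
$\mu_i:=e_i\prod_{j<i}(1-e_j)$ is a locally finite, smooth partition of
unity. Let $\tau_i$ be a time function that vanishes on $X_i(\Sigma)$, and
define the time function
\begin{equation}
 \tau_\phi:=\sum_i\mu_i(\phi)\,\tau_i .
\end{equation}
If $\tau_\phi(z)=0$, there are indices $i$, $j$ with
$\mu_i(\phi)\mu_j(\phi)\neq0$ and $\tau_i(z)\geq0\geq\tau_j(z)$. Then $z$
lies in $J^+(X_i(\Sigma))\cap J^-(X_j(\Sigma))$, which is contained in
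$D(\phi)$. Hence the zero set of $\tau_\phi$ is a Cauchy surface in
$D(\phi)$.

Fix a splitting $\cM=\mathR\times\Sigma$ with timelike $\mathR$-lines, and
let $X_\phi\in\cE$ parametrize this surface as a graph over $\Sigma$. By the
implicit function theorem, $X_\phi$ depends smoothly on the locally finite
set of numbers $\mu_i(\phi)$. Thus $\sigma(\phi):=\kappa^{-1}(\phi,X_\phi,0)$
is a global gauge fixing. \hfill{\bf QED}

\begin{thm}\label{thm:super}
Let $V$ be a polynomial of degree at least six that is unbounded below, and
let $(\cM,g)$ have a centre of symmetry. Then $\cR$ is not Hausdorff. There
are two distinct $c$-orbits on which every continuous perennial takes the
same value, and $q$ has no continuous right inverse.
\end{thm}
{\bf Proof} Take $K$ and $\phi_\epsilon$ from theorem \ref{thm:bounce}. The
restriction of $\phi_\epsilon$ to the interior of $K$ is a development, and
so defines a point of $\cR$. Choose embeddings $X_-$, $X_0$, $X_+$ onto
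successive interior level sets of $t$, with $o\in X_0(\Sigma)$. The data of
$\phi_\epsilon$ on $X_\pm$ are bounded in $C^\infty$. By the
Arzel\`a-Ascoli theorem, both converge along some sequence $\epsilon_j\to0$.
Thus $\phi_{\epsilon_j}$ converges in $\cR$ to a point
$\phi^-\in\cR_{X_-}$, and also to a point $\phi^+\in\cR_{X_+}$.

Suppose that $\phi^+=\phi^-$. The domain of this solution contains
$X_\pm(\Sigma)$, and hence $X_0(\Sigma)$. The sequence then converges in the
chart $\cR_{X_0}$, which contradicts $|\phi_{\epsilon_j}(o)|\to\infty$.
Therefore $\phi^+\neq\phi^-$, and $\cR$ is not Hausdorff.

Every continuous $F$ on $\cR$ satisfies
$F(\phi^+)=\lim F(\phi_{\epsilon_j})=F(\phi^-)$. Likewise, a continuous right
inverse $\sigma$ would satisfy $\sigma(\phi^+)=\sigma(\phi^-)$, because
$\tilde\Gamma$ is Hausdorff. This is impossible. \hfill{\bf QED}

If $V$ is a polynomial of degree at most two, the field equation is linear,
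possibly with a constant source, and $\cR=\cR_X$ for every $X$. The
conclusions of theorem \ref{thm:sub} are then immediate. Combining this
remark with theorems \ref{thm:sub} and \ref{thm:super}, we obtain the
dichotomy.

\begin{thm}\label{thm:main}
Let $V$ be a polynomial that is unbounded below, and let $(\cM,g)$ have a
centre of symmetry. Then the following are equivalent:
\begin{enumerate}
\item the degree of $V$ is at most five;
\item the space of $c$-orbits is Hausdorff;
\item the continuous perennials separate the $c$-orbits;
\item a global gauge fixing exists.
\end{enumerate}
The first statement implies the other three on every background.
\end{thm}

\section{Conclusions}
The geometry found in \cite{H+I} for the Klein-Gordon field persists for an
arbitrary self-interaction. Its global consequences, on which the perennial
formalism depends, persist for subcritical potentials even when solutions
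blow up. They fail from the energy-critical power onwards. The threshold is
sharp for real exponents too, since theorem \ref{thm:sub} covers every $p<5$
and theorem \ref{thm:super} includes $p=5$.

The mechanism of the failure differs from those of \cite{TorreGR,DHKN}. The
constraint manifold has no singular points, every orbit is closed, and the
quotient is a manifold. What happens is that a sequence of regular histories
converges to a history that is cut in two by a single singular point, and the
two pieces are different orbits.

Some questions are left open. We use the centre of symmetry in an essential
way, and do not know whether theorem \ref{thm:super} holds on every
background. We have not treated potentials of critical or supercritical
growth that are bounded below, nor non-compact Cauchy surfaces.

\appendix
\section{The interior bound}
\label{App:bound}
Here we prove theorem \ref{thm:bound}. Write $K$ as in Eq.\ (\ref{slab}), and
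choose $d>0$ so that $U$ contains the sets $\{t\leq2d\}$ and
$\{t\geq1-2d\}$. Put $K':=\{d\leq t\leq1-d\}$. Let $D\phi$ be the gradient
within the level sets of $t$, let $n$ be their unit normal, and set
$|\partial\phi|^2:=(n\phi)^2+|D\phi|^2$. Constants may depend on $K$, $d$,
$V$ and $A$, but not on $\phi$.

\begin{lem}\label{lem:virial}
We have $\int_K(|\partial\phi|^2+|V(\phi)|+\phi^2)\leq C$.
\end{lem}
{\bf Proof} Take a common $\delta$ for the half-lines on which Eq.\
(\ref{AR}) holds, and fix $\theta$ with $1/(2+\delta)<\theta<1/2$. Choose a
smooth function $\chi$ with $0\leq\chi'\leq\theta$ as follows: $\chi=0$ on a
half-line where $V$ is bounded below, and $\chi'=\theta$ for large $|u|$ on a
half-line where Eq.\ (\ref{AR}) holds. On a half-line of the second kind,
Eq.\ (\ref{AR}) implies for large $|u|$ that $|V|\geq c|u|^{2+\delta}$ and
$-\chi V'\geq(\theta-o(1))(2+\delta)|V|$. Hence, on all of $\mathR$ and for
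every $\eta>0$,
\begin{equation}
 V-\chi V'\geq c|V|-C,\qquad \chi^2\leq\eta|V|+C_\eta .  \label{chi}
\end{equation}

Consider the current
\begin{equation}
 J_\mu:=e^{\Lambda t}\left[T_{\mu\nu}\nabla^\nu t
 -\Lambda\beta^{-2}\chi(\phi)\nabla_\mu\phi\right].
\end{equation}
Using $\nabla t=-\beta^{-1}n$ and Eq.\ (\ref{field}), we find
\begin{eqnarray}
 \nabla^\mu J_\mu&=&\Lambda e^{\Lambda t}\beta^{-2}
 \left[(\tfrac12+\chi')(n\phi)^2+(\tfrac12-\chi')|D\phi|^2+V-\chi V'\right]
 \nonumber\\
 &&+\,e^{\Lambda t}T^{\mu\nu}\nabla_\mu\nabla_\nu t
 -\Lambda\chi\,\nabla^\mu(e^{\Lambda t}\beta^{-2})\nabla_\mu\phi .
\end{eqnarray}
The square bracket is at least $c(|\partial\phi|^2+|V|)-C$. The second term
is bounded by $Ce^{\Lambda t}(|\partial\phi|^2+|V|)$ with $C$ independent of
$\Lambda$, and is absorbed by fixing $\Lambda$ large. The third term is then
absorbed by Young's inequality and the second part of Eq.\ (\ref{chi}). Thus
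$\nabla^\mu J_\mu\geq c(|\partial\phi|^2+|V|)-C$.

The flux of $J$ through $\partial K$ is bounded in terms of $A$, so
integration over $K$ bounds the first two terms in the lemma. The third is
bounded by integrating $\partial_t\phi$ from $t=0$. \hfill{\bf QED}

We cover $K'$ by finitely many product charts $(t,x)$, and let $B_r(z)$
denote a four-dimensional coordinate ball.

\begin{lem}\label{lem:null}
There is an $r_1>0$ such that, for $z\in K'$ and $r\leq r_1$,
\begin{equation}
 \int_{B_r(z)}\left(|\partial\phi|^2+r^{-2}\phi^2\right)\leq Cr .
 \label{Morrey}
\end{equation}
\end{lem}
{\bf Proof} Let $v$ be a smooth local solution of the eikonal equation
$\nabla^\mu v\nabla_\mu v=0$. Let $\zeta\geq0$ be a cut-off function
supported in its domain and in the interior of $K$, and let
$f:\mathR\to[0,1]$ be smooth and non-decreasing. Because $\nabla v$ is null,
\begin{equation}
 T^{\mu\nu}\nabla_\mu v\nabla_\nu v=(\nabla^\mu v\nabla_\mu\phi)^2 .
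\end{equation}
Integrating the divergence of $\zeta f(v)T^{\mu\nu}\nabla_\nu v$ and using
lemma \ref{lem:virial}, we obtain
\begin{equation}
 \int\zeta f'(v)(\nabla^\mu v\nabla_\mu\phi)^2
 =-\int f(v)\,T^{\mu\nu}\nabla_\mu(\zeta\nabla_\nu v)\leq C,
\end{equation}
where $C$ does not depend on $f$. On a ball of radius $r$ in which
$\zeta=1$, the values of $v$ lie in an interval of length $Cr$. We can choose
$f$ with $f'\geq1/(2Cr)$ on that interval. The integral of
$(\nabla^\mu v\nabla_\mu\phi)^2$ over the ball is therefore at most $Cr$.

Near any point, the method of characteristics provides four solutions of the
eikonal equation with linearly independent gradients. The sum of the four
corresponding squares dominates $c|\partial\phi|^2$. By compactness of $K'$,
this proves the estimate for the first term in Eq.\ (\ref{Morrey}).

Let $m_r$ be the mean of $\phi$ over $B_r(z)$. Poincar\'e's inequality gives
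$\int_{B_r}(\phi-m_r)^2\leq Cr^3$, and hence
$|m_r-m_{r/2}|\leq Cr^{-1/2}$. For $r_1/2\leq r\leq r_1$, the mean is bounded
by lemma \ref{lem:virial}. Summing over dyadic radii, we get
$|m_r|\leq Cr^{-1/2}$ for all $r\leq r_1$. Thus
$\int_{B_r}\phi^2\leq Cr^3$. \hfill{\bf QED}

For an interval $I\subset[0,1]$, define
\begin{equation}
 \|\psi\|_I:=\sup_{t\in I}\left(\|\psi\|_{H^1}+\|\partial_t\psi\|_{L^2}\right)
 +\|\psi\|_{L^4(I;L^{12}(\Sigma))}.
\end{equation}
The energy and Strichartz estimates for smooth metrics \cite{MSS,Tataru}
state that $\|\psi\|_I$ is at most a constant times the sum of the
$H^1\times L^2$ norm of the initial datum and $\|\Box\psi\|_{L^1(I;L^2)}$.
The following consequence is standard, but we include its short proof.

\begin{lem}\label{lem:local}
a) A solution $\psi$ on $I\times\Sigma$ is bounded in $L^\infty$ in terms of
its $L^4L^{12}$ norm and the $H^2\times H^1$ norm of its initial datum.

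b) For each $M$ there is a $T(M)>0$ with the following property. A smooth
datum at any time $t_1$, of $H^1\times L^2$ norm at most $M$, has a solution
on $I=[t_1,t_1+T(M)]\cap[0,1]$, and $\|\psi\|_I\leq C(M)$.
\end{lem}
{\bf Proof} Since $|V''(u)|\leq C(1+u^4)$, the H\"older and Sobolev
inequalities give
\begin{equation}
 \|V'(\psi)\|_{H^1}\leq C(1+\|\psi\|_{L^{12}}^4)(1+\|\psi\|_{H^2}).
\end{equation}
The $H^2\times H^1$ energy estimate, Gronwall's lemma and the embedding
$H^2\subset L^\infty$ prove a).

For b), we may assume that $3\leq p<5$. Then
$\|\psi\|_{L^{2p}}^p\leq\|\psi\|_{L^{12}}^{2p-6}\|\psi\|_{L^6}^{6-p}$, and so
\begin{equation}
 \|\psi\|_I\leq C\left(M+|I|+|I|^{(5-p)/2}\|\psi\|_I^p\right)
\end{equation}
on any interval of existence starting at $t_1$. A continuity argument bounds
$\|\psi\|_I$ for $|I|\leq T(M)$. By a) and P3, the solution cannot break down
within this time. \hfill{\bf QED}

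We can now finish the proof. Let $c_0$ bound the coordinate speed of light,
and put $k:=1+3c_0$. Take $z=(t_0,x_0)\in K'$ and a small $r$. Lemma
\ref{lem:null}, applied to $B_{3kr}(z)$, shows that there is a time
$t_1\in[t_0-2r,t_0-r]$ at which
\begin{equation}
 \int_{|x-x_0|<2kr}d^3x\,\left(|\partial\phi|^2+r^{-2}\phi^2\right)\leq C .
\end{equation}
Multiply the datum at $t_1$ by a cut-off function that is supported in this
ball, equals $1$ for $|x-x_0|\leq kr$, and has gradient at most $C/r$. The
result has $H^1\times L^2$ norm at most $M$, where $M$ is {\em independent
of\/} $r$, as well as of $z$ and $\phi$.

Now fix $r$ so small that $3r\leq T(M)$. By P1, the solution given by lemma
\ref{lem:local}b coincides with $\phi$ on the cylinder $|t-t_0|<r$,
$|x-x_0|<r$. Hence the $L^4L^{12}$ norm of $\phi$ on this cylinder is
bounded. A fixed finite number of such cylinders covers $K'$, and
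$K\setminus K'\subset U$. The $L^4L^{12}$ norm of $\phi$ on $K$ is therefore
bounded, and theorem \ref{thm:bound} follows from lemma \ref{lem:local}a.
\hfill{\bf QED}

\section{Solutions that concentrate and re-expand}
\label{App:bounce}
Here we prove theorem \ref{thm:bounce}. Write the field equation as
$\Box\phi+f(\phi)=0$, where $f=-V'$ has degree $p\geq5$. If $p$ is odd, the
leading coefficient of $f$ is positive, because $V$ is unbounded below. For
either parity, a real affine change of the field therefore makes $f$ monic,
with no term of degree $p-1$. We put
\begin{equation}
 \alpha:=2/(p-1)\in(0,\tfrac12].
\end{equation}

In the coordinates of Eq.\ (\ref{centre}), let $R:=rb$ and $u:=b\phi$. For
spherically symmetric fields the equation becomes
\begin{equation}
 u_{tt}-\Delta u=G(t,r,u):=a^2b\,f(u/b)+\frac{R_{tt}-R_{rr}}{R}\,u,
 \label{ueq}
\end{equation}
where $\Delta$ is the flat Laplacian on $\mathR^3$. Since $a=b=1$ at $r=0$,
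\begin{equation}
 G=(1+r^2c_p)u^p+\sum_{j=0}^{p-2}c_ju^j,  \label{G}
\end{equation}
where the $c_j$ are smooth functions of $(t,r^2)$ near the origin. We
multiply them by a cut-off function of $t$ that equals $1$ near $t=0$, and
extend them periodically. From now on $t$ ranges over the circle
$\mathR/2\pi\mathbb{Z}$, and $r\leq r_1$ for some small $r_1<1$.

Let $\Phi$ be the regular radial solution of $\Delta\Phi+\Phi^p=0$ with
$\Phi(0)=1$. We recall its classical properties. The function
$Y(s):=e^{\alpha s}\Phi(e^s)$ satisfies
\begin{equation}
 Y''+(1-2\alpha)Y'-\alpha(1-\alpha)Y+Y^p=0 .
\end{equation}
For $p=5$ we have $\Phi=(1+r^2/3)^{-1/2}$. For $p>5$, the quantity
$\frac12Y'^2-\frac12\alpha(1-\alpha)Y^2+Y^{p+1}/(p+1)$ vanishes at
$s=-\infty$ and has derivative $-(1-2\alpha)Y'^2$, so it is negative and
decreasing. Then $Y$ stays positive and tends to the positive equilibrium,
which is a hyperbolic sink. In both cases $Y$ is positive and bounded, and
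\begin{equation}
 |Y^{(j)}(s)|\leq C_je^{-c|s|}\qquad(j\geq1).  \label{Y}
\end{equation}
Also $\Phi'\leq0$, because $(r^2\Phi')'=-r^2\Phi^p$.

For $0<\epsilon\leq1/3$, our first approximation is
\begin{equation}
 u_0(t,r):=\lambda^{-\alpha}\Phi(r/\lambda),\qquad
 \lambda(t):=\epsilon+\exp\left(-\frac1{1-\cos t}\right).
\end{equation}
It is smooth in $(t,x)$, and $\lambda(0)=\epsilon$. Put $L:=1+|\log r|$. We
write $F=O(r^m)$ to mean that, for every $k\geq0$, there are constants $C_k$
and $N_k$, independent of $t$, $r$ and $\epsilon$, such that
\begin{equation}
 |\partial_t^kF|\leq C_k\,r^mL^{N_k}.
\end{equation}

\begin{lem}\label{lem:u0}
We have $u_0=O(r^{-\alpha})$.
\end{lem}
{\bf Proof} Put $\ell:=-\log\lambda>0$ and $y:=1/(1-\cos t)$. For $j\geq1$ we
have $|\lambda^{(j)}|\leq C_je^{-y}y^{2j}$. With $z:=\lambda e^y\geq1$, so
that $y=\ell+\log z$, this gives
\begin{equation}
 |\lambda^{(j)}|/\lambda\leq C_j(\ell+\log z)^{2j}/z\leq C_j'(1+\ell)^{2j}.
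\end{equation}
Hence each derivative of $\ell$ is bounded by a constant times a power of
$1+\ell$. Now $u_0=r^{-\alpha}Y(s)$ with $s=\log r+\ell$, and
$1+\ell\leq L(1+|s|)$. By the chain rule and Eq.\ (\ref{Y}), for $k\geq1$,
\begin{equation}
 |\partial_t^ku_0|\leq Cr^{-\alpha}e^{-c|s|}(1+|s|)^NL^N\leq C'r^{-\alpha}L^N.
\end{equation}
For $k=0$ we use the boundedness of $Y$. \hfill{\bf QED}

Substituting $u=u_0+w/r$ into Eq.\ (\ref{ueq}) and using
$\Delta u_0=-u_0^p$, we obtain
\begin{equation}
 w_{rr}-w_{tt}+Qw=F+\sum_{j=1}^pa_jw^j,  \label{weq}
\end{equation}
where
\begin{eqnarray}
 &&Q:=p\,u_0^{p-1},\qquad
 F:=r\left[\partial_t^2u_0+u_0^p-G(t,r,u_0)\right],\nonumber\\
 &&a_1:=Q-\partial_uG(t,r,u_0),\qquad
 a_j:=-\frac{r^{1-j}}{j!}\,\partial_u^jG(t,r,u_0)\quad(j\geq2).
\end{eqnarray}
We have $\alpha(p-1)=2$ and $\alpha(p-2)=2-\alpha$. Thus lemma \ref{lem:u0}
and Eq.\ (\ref{G}) give
\begin{equation}
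 Q=O(r^{-2}),\qquad F=O(r^{\alpha-1}),\qquad
 r^{j-1}a_j=O(r^{\alpha-2})\quad(1\leq j\leq p).  \label{coeff}
\end{equation}
The important point is that
\begin{equation}
 Q>0,\qquad\partial_rQ\leq0 .  \label{sign}
\end{equation}
If Eq.\ (\ref{weq}) is read as an evolution equation in $r$, the large
potential $Q$ therefore has the stable sign.

\begin{lem}\label{lem:w}
There is an $r_0>0$, independent of $\epsilon$, such that Eq.\ (\ref{weq})
has a smooth solution on $0<r\leq r_0$ with $w=O(r^{1+\alpha})$ and
$w_r=O(r^\alpha)$.
\end{lem}
{\bf Proof} Take a small $\eta>0$, and solve Eq.\ (\ref{weq}) for $r\geq\eta$
with $w=w_r=0$ at $r=\eta$. This is a semilinear wave equation on the
$t$-circle with smooth coefficients, so the solution continues as long as it
is bounded. Consider an interval $[\eta,r_*]$ on which $|w|\leq r$. All
constants below are independent of $\eta$, $r_*$ and $\epsilon$; the
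constants $C$ and $N$ may depend on $k$.

Let $\|\cdot\|_k$ denote the $H^k$ norm on the circle. Put
$w_k:=\partial_t^kw$, and define
\begin{equation}
 E_k(r)^2:=\int dt\,\left[(\partial_rw_k)^2+(\partial_tw_k)^2+Qw_k^2\right],
 \qquad\bar E_k(r):=\sup_{[\eta,r]}E_k .
\end{equation}
We show by induction on $k$ that
\begin{equation}
 \bar E_k\leq Cr^\alpha L^N,\qquad\|w\|_k\leq Cr^{1+\alpha}L^N .
 \label{induct}
\end{equation}
For $k=0$, the terms containing $\|w\|_{k-1}$ in what follows are absent.

The function $w_k$ satisfies $(\partial_r^2-\partial_t^2+Q)w_k=F_k$, where
\begin{equation}
 F_k:=\partial_t^k\Big(F+\sum_ja_jw^j\Big)-[\partial_t^k,Q]\,w .
\end{equation}
By Eq.\ (\ref{sign}), $\partial_r(E_k^2)\leq2E_k\|F_k\|_0$. Since
$E_k(\eta)=0$, it follows that
\begin{equation}
 \bar E_k(r)\leq\int_\eta^rdr'\,\|F_k(r')\|_0 .  \label{energy}
\end{equation}
Moser's inequality \cite{Taylor} and $|w|\leq r$ give
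$\|w^j\|_k\leq Cr^{j-1}\|w\|_k$. Hence, by Eq.\ (\ref{coeff}),
\begin{equation}
 \|F_k\|_0\leq CL^N\left(r^{\alpha-1}+r^{\alpha-2}\|w\|_k
 +r^{-2}\|w\|_{k-1}\right).
\end{equation}
Integrating $\partial_rw_k$ from $\eta$, we also have
\begin{equation}
 \|w\|_k\leq\|w\|_{k-1}+r\bar E_k .  \label{wk}
\end{equation}
With the induction hypothesis, these two inequalities yield
$\|F_k\|_0\leq Cr^{\alpha-1}L^N(1+\bar E_k)$. The function $r^{\alpha-1}L^N$
is integrable at $r=0$, so Eq.\ (\ref{energy}) and Gronwall's lemma show that
$\bar E_k\leq C$. Inserting this into Eq.\ (\ref{energy}) gives the first
part of Eq.\ (\ref{induct}), and Eq.\ (\ref{wk}) gives the second.

The case $k=1$ implies $|w|\leq Cr^{1+\alpha}L^N$. We choose $r_0\leq r_1$ so
that the right hand side is at most $r/2$ for $r\leq r_0$. By continuity, the
solution then exists on all of $[\eta,r_0]$ and satisfies Eq.\
(\ref{induct}) there for every $k$.

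Sobolev embedding on the circle turns Eq.\ (\ref{induct}) into the asserted
pointwise bounds. On compact subsets of $r>0$, the higher $r$-derivatives are
bounded by means of Eq.\ (\ref{weq}). The Arzel\`a-Ascoli theorem now gives a
smooth limit along a sequence $\eta\to0$, and this limit obeys the same
bounds. \hfill{\bf QED}

\begin{lem}\label{lem:smooth}
The function $u_\epsilon:=u_0+w/r$ is a smooth solution of Eq.\ (\ref{ueq})
on $|x|<r_0$, with $u_\epsilon(0,0)=\epsilon^{-\alpha}$. The family
$u_\epsilon$ is bounded in $C^\infty$ on compact sets that do not contain the
point $t=0$, $x=0$.
\end{lem}
{\bf Proof} By lemma \ref{lem:w}, $w/r=O(r^\alpha)$. All its $t$-derivatives
are therefore bounded, uniformly in $\epsilon$, and tend to zero at the axis.
Moreover $r^2\partial_r(w/r)=rw_r-w\to0$ as $r\to0$. Hence Eq.\ (\ref{ueq})
holds across the axis in the sense of distributions, and for every $k$,
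\begin{equation}
 \Delta\,\partial_t^ku_\epsilon=\partial_t^{k+2}u_\epsilon
 -\partial_t^k\left[G(t,r,u_\epsilon)\right].
\end{equation}
Suppose that on some open set all $\partial_t^ku_\epsilon$ are locally bounded
in $C^m$ with respect to $x$, uniformly in $t$. Then so is the right hand
side, and interior elliptic estimates give the same statement for $C^{m+1}$.
By induction, local bounds on all $t$-derivatives imply local bounds on all
derivatives.

For fixed $\epsilon$, the $t$-derivatives of $u_0$ are bounded everywhere, so
$u_\epsilon$ is smooth. Near any point other than $t=0$, $x=0$, they are
bounded uniformly in $\epsilon$. Indeed, either $r$ is bounded below there
and lemma \ref{lem:u0} applies, or $\lambda$ is bounded below. Finally,
$u_\epsilon(t,0)=\lambda(t)^{-\alpha}$. \hfill{\bf QED}

The functions $\phi_\epsilon:=u_\epsilon/b$ solve Eq.\ (\ref{field}) in a
fixed neighbourhood of $o$, and have the two properties required in theorem
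\ref{thm:bounce}. It remains to extend them to a slab. Let $\tau$ be a time
function with $\tau(o)=0$, and write $\cM=\mathR\times\Sigma$ accordingly.
Choose concentric coordinate balls $B_1,\ldots,B_5$ in $\Sigma$ around $o$, of
strictly increasing radii, and $d>0$, such that $[-d,d]\times\bar B_5$ lies
in that neighbourhood.

Multiply the datum of $\phi_\epsilon$ at $\tau=0$ by a cut-off function that
is supported in $B_5\setminus\bar B_1$ and equals $1$ on $B_4\setminus B_2$.
The resulting data are bounded in $C^\infty(\Sigma)$. By P2 and P3, after
decreasing $d$, they have solutions $\psi_\epsilon$ on the slab
$K:=\{|\tau|\leq d\}$ that are bounded in $C^\infty$. By P1, after decreasing
$d$ once more, $\psi_\epsilon=\phi_\epsilon$ near $[-d,d]\times\partial B_3$.
The field that equals $\phi_\epsilon$ over $B_3$ and $\psi_\epsilon$ elsewhere
is thus a solution on $K$, and it has all the properties stated in theorem
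\ref{thm:bounce}. \hfill{\bf QED}

\end{document}
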